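\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\cE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{An elementary proof of the quadratic lifespan\\ for sublinear $\alpha$-SQG sharp fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

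\begin{document}
\maketitle

\begin{abstract}
Montalto, Murgante and Scrobogna proved that, for $\alpha\in(0,1)$, an $\alpha$-SQG patch which starts at distance $\varepsilon$ from the disc in a high Sobolev norm remains at distance $O(\varepsilon)$ for times of order $\varepsilon^{-2}$. We give a short, self-contained proof which uses no paradifferential calculus. It rests on two bounds for the Fourier--Taylor coefficients of the equation and on one cubic correction of the Sobolev norm. It works in $H^s$ for every real $s>9/2$, whatever the value of $\alpha\in(0,1)$.
\end{abstract}

{\small\tableofcontents}

\section{Presentation of the problem}

Let $\alpha\in(0,1)$. The $\alpha$-SQG equation for an active scalar $\theta(t,\zeta)$, $\zeta\in\R^2\simeq\C$, is
\begin{equation}\label{eq:sqg}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(-\Delta)^{\frac\alpha2-1}\theta .
\end{equation}
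A \emph{patch}, or \emph{sharp front}, is a solution which at each time is the indicator function of a bounded domain. The unit disc, known as the Rankine vortex, is a steady patch. We describe the boundary of a nearby patch as a polar graph,
\[
X(t,x)=r(t,x)e^{\ii x},\qquad r=1+h,\qquad x\in\T:=\R/2\pi\Z .
\]
The elevation $h$ then obeys the contour equation (see \cite{BCGS,MMS})
\begin{equation}\label{eq:h}
-r(x)h_t(x)=\kappa\int_\T
\frac{\cos(x-y)\,[r(x)r'(y)-r(y)r'(x)]+\sin(x-y)\,[r(x)r(y)+r'(x)r'(y)]}{|X(x)-X(y)|^{\alpha}}\dd y ,
\end{equation}
where $\kappa:=\frac1{2\pi}\frac{\Gamma(\alpha/2)}{2^{1-\alpha}\Gamma(1-\alpha/2)}>0$.

\subsection{The result}

We give a new proof of the following theorem of Montalto, Murgante and Scrobogna \cite[Theorem 1.1]{MMS}.

\begin{theorem}[Quadratic lifespan]\label{thm:main}
Fix $\alpha\in(0,1)$ and a real number $s>9/2$. There are positive constants $\varepsilon_0$, $c_{s,\alpha}$, $C_{s,\alpha}$ with the following property. If $h^{\rm in}\in H^s(\T;\R)$ and $\norm{h^{\rm in}}_{H^s}\le\varepsilon<\varepsilon_0$, then for some $T>c_{s,\alpha}\,\varepsilon^{-2}$ there is exactly one classical solution $h\in C([-T,T];H^s(\T;\R))$ of \eqref{eq:h} with $h(0)=h^{\rm in}$, and
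\[
\norm{h(t)}_{H^s}\le C_{s,\alpha}\,\varepsilon\qquad\text{for all }|t|\le T .
\]
\end{theorem}

In \cite{MMS} the result is obtained for $s\ge s_0$, with a threshold $s_0\gg\alpha/(1-\alpha)$. Here one may take $s_0=5$ for every $\alpha$.

\paragraph{Ideas of the proof}
The argument has three ingredients.

\subparagraph{The symmetric expansion}
For $f=h+h^2/2$ the equation reads $f_t+\partial_x\Psi(f)=0$, where $\Psi(f)$ is the stream function evaluated on the boundary. The differential of $\Psi$ is an explicit symmetric operator with integrable kernel. We expand it in powers of $f$ and in Fourier series. Its coefficients are bounded in the incoming and outgoing frequencies, and one integration by parts shows that they vary slowly in these frequencies. Being the coefficients of a Hessian, they are symmetric in \emph{all} the frequencies. We may therefore always regard the two largest frequencies as the incoming and outgoing ones. This observation replaces the paralinearization of the equation.

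\subparagraph{The dispersion relation}
We need a lower bound on the three-wave divisors and an upper bound on the second differences of the linear frequencies. Both follow from the single identity \eqref{eq:gamma}.

\subparagraph{The modified energy}
We add to $\norm f_{H^s}^2$ the cubic form which cancels the cubic part of its time derivative. Some of the remaining terms carry one derivative too many. They come in pairs of opposite sign, obtained by exchanging the two largest frequencies, and the slow variation of the coefficients recovers the derivative. The estimate is uniform over a family of finite-dimensional truncations of the equation, so it also produces the solution. No local existence theorem has to be quoted.

\paragraph{Overview of the literature}
We group the related works according to their role here.

\subparagraph{Sharp fronts}
The local theory goes back to \cite{Rodrigo,Gancedo}. For nearly flat fronts on the line, where dispersive decay is available, see \cite{CGI,AA}. The linear frequencies at the disc appear in \cite{HH}. The unknown $f$ comes from \cite{BHM,HHM}. The Hamiltonian structure and the formula for the linearized operator (Lemma \ref{lem:lin}) are in Hassainia, Hmidi and Masmoudi \cite{HHM}; we include a short derivation.

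\subparagraph{Paradifferential normal forms}
Berti, Cuccagna, Gancedo and Scrobogna \cite{BCGS} paralinearized \eqref{eq:h} and proved the quadratic lifespan for $\alpha\in(1,2)$. They also excluded three-wave resonances by convexity, an idea we use in Lemma \ref{lem:freq}. The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{MMS}. It starts from this paralinearization, conjugates the equation by paradifferential flows, whose number diverges as $\alpha\to1$, and ends with a Birkhoff step on the smoothing remainder. We need neither the paralinearization nor the conjugations.

\subparagraph{Modified energies}
Correcting the energy instead of the unknown is an established method for quasi-linear equations: see Delort \cite{Delort}, Hunter, Ifrim, Tataru and Wong \cite{HITW}, and Ehrnstr\"om and Wang \cite{EW}. Closest to Section \ref{sec:energy} is the work of Castro, C\'ordoba and Zheng \cite{CCZ} on a one-dimensional reduction of SQG with a purely quadratic nonlinearity. They use multilinear Fourier forms with size and difference bounds, and avoid the loss of derivatives by symmetrization. We follow that scheme. What we add is that the whole equation \eqref{eq:h} fits into it, with first differences only and with constants geometric in the degree (Proposition \ref{prop:exp}).

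\section{Background on the contour equation}

\begin{notation}
We fix $\alpha\in(0,1)$ and $s>9/2$. For real functions $u=\sum_j u_je^{\ii jx}$ and $v$ on $\T$ we set
\[
\norm u_s^2:=\sum_{j\in\Z}\max(1,|j|)^{2s}|u_j|^2,\qquad (u,v):=\frac1{2\pi}\int_\T uv\dd x .
\]
Constants $C$ depend only on $s,\alpha$ and may change at each occurrence. A real function $f$ is \emph{small} if $\norm f_s$ is below a threshold depending only on $s,\alpha$. For $z\in[0,2\pi]$ we write $\sigma=\sigma(z):=|e^{\ii z}-1|=2\sin(z/2)$, so that
\begin{equation}\label{eq:chord}
|\rho_1e^{\ii x}-\rho_2e^{\ii(x+z)}|^2=(\rho_1-\rho_2)^2+\rho_1\rho_2\sigma^2,
\qquad |e^{\ii mz}-1|\le|m|\,\sigma\quad(m\in\Z).
\end{equation}
\end{notation}

\subsection{The Hamiltonian structure}

Let $f:=h+h^2/2$, so that $r=\sqrt{1+2f}$. Since $H^s$ is a Banach algebra, $h\mapsto f$ is a homeomorphism between neighbourhoods of $0$ in $H^s$, on which $\frac12\norm h_s\le\norm f_s\le2\norm h_s$. Let $D_f$ be the domain enclosed by $X$, and put
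\[
\psi_f(\zeta):=\kappa\int_{D_f}|\zeta-\zeta'|^{-\alpha}\dd\zeta',\qquad \Psi(f)(x):=\psi_f(X(x)).
\]
By rotational symmetry $\Psi(0)$ is a constant.

\begin{lemma}[The equation and its linearization]\label{lem:lin}
For small $f$, the right-hand side of \eqref{eq:h} equals $\partial_x\Psi(f)$, so that \eqref{eq:h} is equivalent to
\begin{equation}\label{eq:f}
f_t+\partial_x\Psi(f)=0 .
\end{equation}
For real $g\in H^s$ we have $\partial_\tau\Psi(f+\tau g)|_{\tau=0}=S(f)g$ pointwise, where $S(f)$ is the symmetric operator
\begin{equation}\label{eq:S}
S(f)g(x):=\kappa\,\frac{g(x)}{r(x)}\int_\T\frac{r'(y)\sin(x-y)-r(y)\cos(x-y)}{|X(x)-X(y)|^\alpha}\dd y
+\kappa\int_\T\frac{g(y)}{|X(x)-X(y)|^\alpha}\dd y .
\end{equation}
\end{lemma}

\begin{proof}
As $\alpha<1$, the gradient of $|\zeta|^{-\alpha}$ is locally integrable in the plane. Hence $\psi_f\in C^1(\R^2)$, and the divergence theorem gives, for all $v,\zeta\in\C$,
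\begin{equation}\label{eq:grad}
v\cdot\nabla\psi_f(\zeta)=\kappa\int_\T\frac{\Im\big(v\,\overline{X'(y)}\big)}{|\zeta-X(y)|^\alpha}\dd y,
\qquad X'(y)=(r'(y)+\ii r(y))e^{\ii y}.
\end{equation}
For $\zeta=X(x)$ and $v=X'(x)$ this is the right-hand side of \eqref{eq:h}. Since $rh_t=f_t$, we get \eqref{eq:f}.

Now fix $x$, let $r_\tau:=\sqrt{1+2f+2\tau g}$, and consider
\[
\Phi(\tau,\rho):=\psi_{f+\tau g}(\rho e^{\ii x})=\kappa\int_\T\int_0^{r_\tau(y)}|\rho e^{\ii x}-\rho'e^{\ii y}|^{-\alpha}\rho'\dd\rho'\dd y .
\]
Since $r_\tau\partial_\tau r_\tau=g$, we have $\partial_\tau\Phi=\kappa\int_\T|\rho e^{\ii x}-r_\tau(y)e^{\ii y}|^{-\alpha}g(y)\dd y$, while $\partial_\rho\Phi$ is given by \eqref{eq:grad} with $v=e^{\ii x}$. By \eqref{eq:chord}, for $\rho>1/2$ and $\tau$ near $0$ both integrands are dominated by a multiple of $|e^{\ii x}-e^{\ii y}|^{-\alpha}$, which is integrable. So $\Phi$ is $C^1$ there, and the chain rule applied to $\Phi(\tau,r_\tau(x))$ gives \eqref{eq:S}.
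\end{proof}

\subsection{The linear frequencies}

By \eqref{eq:S},
\begin{equation}\label{eq:S0}
S(0)e^{\ii kx}=(\lambda_k-\lambda_1)e^{\ii kx},\qquad \lambda_k:=\kappa\int_0^{2\pi}\sigma^{-\alpha}\cos(kz)\dd z .
\end{equation}
Up to a uniform rotation, the dispersion relation is thus the odd sequence $\omega_k:=k\lambda_k$.

\begin{lemma}[Second differences and three-wave divisors]\label{lem:freq}
Let $\gamma_k:=2\omega_k-\omega_{k+1}-\omega_{k-1}$. Then $|\gamma_k|\le C/|k|$ for $k\ne0$, and
\begin{equation}\label{eq:nonres}
|\omega_j+\omega_k+\omega_l|\ge\gamma_1>0\qquad\text{if } j+k+l=0,\quad jkl\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta:=1-\alpha/2\in(\frac12,1)$. Integrating
\[
\partial_z\big[\sigma^{1-\alpha}\cos\big((k+\tfrac12)z\big)\big]=\sigma^{-\alpha}\big[(k+\eta)\cos((k+1)z)-(k+1-\eta)\cos(kz)\big]
\]
over $(0,2\pi)$ gives $(k+\eta)\lambda_{k+1}=(k+1-\eta)\lambda_k$. For $k\ge1$ it follows that $0<\lambda_k\le\lambda_0$ and
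\[
\omega_k-\omega_{k-1}=\frac\alpha2\,\frac{2k-1}{k-\eta}\,\lambda_k,\qquad
\omega_{k+1}-\omega_k=\frac\alpha2\,\frac{2k+1}{k+\eta}\,\lambda_k .
\]
Subtracting,
\begin{equation}\label{eq:gamma}
\gamma_k=\frac{\alpha(1-\alpha)\,k\,\lambda_k}{k^2-\eta^2},\qquad k\ge1 .
\end{equation}
So $0<\gamma_k\le C/k$, and $\gamma_{-k}=-\gamma_k$. In \eqref{eq:nonres} we may assume $j,k>0$, by symmetry and oddness. Then
$\omega_j+\omega_k-\omega_{j+k}=\sum_{p=0}^{j-1}\sum_{q=1}^{k}\gamma_{p+q}\ge\gamma_1$.
\end{proof}

\section{Functional setting}

For $m\in\Z$ let $\jb m:=1+|m|$. For a tuple $M=(m_1,\dots,m_d)\in\Z^d$, possibly empty, we write
\[
\jb M:=\jb{m_1}\cdots\jb{m_d},\qquad \Sigma M:=m_1+\dots+m_d,\qquad f_M:=f_{m_1}\cdots f_{m_d}.
\]
Note that $\jb{\Sigma M}\le1+\sum_p|m_p|\le\jb M$. Since $s>9/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:wiener}
\sum_{M\in\Z^d}\jb M^4|f_M|=\Big(\sum_{m\in\Z}\jb m^4|f_m|\Big)^d\le(C\norm f_s)^d .
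\end{equation}
Let $\Gamma_n:=\{J\in\Z^n:\Sigma J=0\}$. A function on $\Gamma_n$ is \emph{symmetric} if it is invariant under permutations of the entries. We call $J=(j_1,\dots,j_n)$ \emph{ordered} if $|j_1|\ge\dots\ge|j_n|$, and for such $J$ we always write
\[
P:=\jb{j_3}\cdots\jb{j_n}.
\]

\begin{lemma}[Multilinear estimate]\label{lem:sum}
Let $n\ge3$ and let $c:\Gamma_n\to\C$ be symmetric, with $|c(J)|\le B|j_1|^{2s}P^4$ for all ordered $J$. Then $\sum_{J\in\Gamma_n}|c(J)f_J|\le B\,(C\norm f_s)^n$.
\end{lemma}

\begin{proof}
An ordered $J\in\Gamma_n$ has $|j_1|\le n|j_2|$. In a general $J$ there are at most $n^2$ choices for the positions of the two largest entries. So the sum is at most
\[
B\,n^{s+2}\sum_{M\in\Z^{n-2}}\jb M^4|f_M|\sum_{j+k=-\Sigma M}|j|^s|f_j|\,|k|^s|f_k| .
\]
The inner sum is at most $\norm f_s^2$. Now use \eqref{eq:wiener} and $n^{s+2}\le C^n$.
\end{proof}

\begin{definition}[Admissible symbols]\label{def:adm}
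A function $a:\bigcup_{n\ge2}\Gamma_n\to\C$ is \emph{admissible with constant $A$} if it is symmetric on each $\Gamma_n$, if $a(-k,k)=\lambda_k-\lambda_1$, and if for all $n\ge3$ and $M\in\Z^{n-2}$
\begin{align}
|a(j,k,M)|&\le A^n\jb M, \label{eq:A1}\\
|a(j+l,k,M)-a(j,k+l,M)|&\le A^n\jb M\,\frac{|l|}{\min(|j|,|k|)}\qquad(jk\ne0), \label{eq:A2}
\end{align}
whenever the arguments belong to $\Gamma_n$. The system associated with $a$ is
\begin{equation}\label{eq:system}
\dot f_{-j}=\ii j\sum_{n\ge2}\ \sum_{K:\,(j,K)\in\Gamma_n}a(j,K)f_K,\qquad j\in\Z .
\end{equation}
\end{definition}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $\chi_N(j):=\max(0,1-|j|/N)$, $N\ge1$. Define $a^N(J):=a(J)\prod_p\chi_N(j_p)$ on $\Gamma_n$ for $n\ge3$, and $a^N:=a$ on $\Gamma_2$. If $a$ is admissible with constant $A$, then $a^N$ is admissible with constant $2A$.
\end{lemma}

\begin{proof}
We have $|k|\,|\chi_N(k+l)-\chi_N(k)|\le|l|$. This is clear if $|k|\le N$. Otherwise $\chi_N(k)=0$ and $\chi_N(k+l)\le\chi_{|k|}(k+l)\le|l|/|k|$. Only three factors of $a^N$ change in the difference \eqref{eq:A2}, so that bound holds with $3A^n\le(2A)^n$ in place of $A^n$. The other conditions are immediate.
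\end{proof}

\section{Fourier expansion of the equation}

\begin{proposition}[Expansion of the $\alpha$-SQG patch equation]\label{prop:exp}
There is an admissible symbol $a$, with constant depending only on $\alpha$, such that for small $f$ equation \eqref{eq:f} is the system \eqref{eq:system}. Moreover, for small $f$ and real $g\in H^s$,
\begin{equation}\label{eq:L2}
\norm{S(f)g}_0\le C\norm g_0,\qquad |(g_x,S(f)g)|\le C\norm g_0^2 .
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} (Expansion of the kernel)
Put $y=x+z$ in \eqref{eq:S}, and let
\[
u_1:=f(x),\qquad u_2:=f(x+z),\qquad u_3:=\frac{f(x+z)-f(x)}{\sigma},\qquad u_4:=f'(x+z).
\]
With $\rho_\nu:=\sqrt{1+2u_\nu}$ for $\nu=1,2$, we have $\rho_2-\rho_1=2\sigma u_3/(\rho_1+\rho_2)$. So \eqref{eq:chord} gives
\[
S(f)g(x)=\kappa\int_0^{2\pi}\sigma^{-\alpha}\big[W\,g(x)+G\,g(x+z)\big]\dd z,
\]
where
\[
G:=\Big(\rho_1\rho_2+\frac{4u_3^2}{(\rho_1+\rho_2)^2}\Big)^{-\alpha/2},\qquad
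W:=-\frac{G}{\rho_1}\Big(\frac{u_4}{\rho_2}\sin z+\rho_2\cos z\Big).
\]
As functions of $u\in\C^4$, both $G$ and $W$ are holomorphic and bounded on a fixed polydisc about $0$, uniformly in $z$. Their Taylor terms of degree $d$ therefore consist of at most $4^d$ monomials, with coefficients bounded by $C^{d+1}$. Those of $G$ involve neither $u_4$ nor $z$. Into these monomials we substitute
\[
u_\nu=\sum_{m\in\Z}\phi_\nu(m,z)f_me^{\ii mx},\qquad
(\phi_1,\phi_2,\phi_3,\phi_4):=\Big(1,\ e^{\ii mz},\ \frac{e^{\ii mz}-1}{\sigma},\ \ii me^{\ii mz}\Big).
\]
By \eqref{eq:chord}, $|\phi_\nu|\le\jb m$ for all $\nu$. Also $\sigma|\partial_z\phi_\nu|\le2\jb m$ for $\nu\le3$; for $\nu=3$ this follows from $\sigma\partial_z\phi_3=\ii me^{\ii mz}-\cos(z/2)\phi_3$. We obtain
\[
G=\sum_{d\ge0}\sum_{M\in\Z^d}G_M(z)f_Me^{\ii x\Sigma M},\qquad
W=\sum_{d\ge0}\sum_{M\in\Z^d}W_M(z)f_Me^{\ii x\Sigma M},
\]
with
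\begin{equation}\label{eq:GM}
|W_M|+|G_M|+\sigma|\partial_zG_M|\le C^{d+1}\jb M .
\end{equation}
Averaging over permutations, we take $G_M$ and $W_M$ symmetric in $M$. For small $f$ the series converge absolutely and uniformly, by \eqref{eq:wiener}. Hence
\begin{equation}\label{eq:Sexp}
S(f)g=\sum_{n\ge2}(n-1)\sum_{(j,k,M)\in\Gamma_n}a(j,k,M)\,g_kf_M\,e^{-\ii jx},
\end{equation}
where we define
\[
a(j,k,M):=\frac{\kappa}{n-1}\int_0^{2\pi}\sigma^{-\alpha}\big[W_M(z)+G_M(z)e^{\ii kz}\big]\dd z .
\]

\noindent{\bf Step 2.} (The two bounds)
The values of $a$ on $\Gamma_2$ are given by \eqref{eq:S0}, and \eqref{eq:A1} follows from \eqref{eq:GM} because $\sigma^{-\alpha}$ is integrable. Next,
\[
a(j,k+l,M)-a(j+l,k,M)=\frac{\kappa}{n-1}\int_0^{2\pi}\varphi(z)e^{\ii kz}\dd z,\qquad
\varphi:=\sigma^{-\alpha}(e^{\ii lz}-1)G_M .
\]
By \eqref{eq:chord} and \eqref{eq:GM}, $\varphi$ vanishes at both endpoints and $|\varphi'|\le C^n\jb M|l|\,\sigma^{-\alpha}$. One integration by parts gains the factor $1/|k|$ and proves \eqref{eq:A2}.

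\smallskip
\noindent{\bf Step 3.} (Symmetry)
For real trigonometric polynomials $g^1,\dots,g^n$ let
\[
F(\tau_2,\dots,\tau_n):=(g^1,\Psi(f^\tau)),\qquad f^\tau:=\tau_2g^2+\dots+\tau_ng^n .
\]
By Lemma \ref{lem:lin}, $\partial_{\tau_p}F=(g^1,S(f^\tau)g^p)$. By \eqref{eq:Sexp} these are convergent power series in $\tau$. Thus $F$ is smooth near $0$, and
\[
\partial_{\tau_n}\cdots\partial_{\tau_2}F(0)
=\partial_{\tau_n}\cdots\partial_{\tau_3}\big(g^1,S(\tau_3g^3+\dots+\tau_ng^n)g^2\big)\big|_{\tau=0}
=(n-1)!\sum_{J\in\Gamma_n}a(J)\,g^1_{j_1}\cdots g^n_{j_n}.
\]
The first expression is symmetric in $g^2,\dots,g^n$. The second is symmetric in $g^1,g^2$, because $S$ is a symmetric operator. So the third is symmetric in all its arguments. By multilinearity this remains true for complex $g^p$, and therefore $a$ is symmetric.

\smallskip
\noindent{\bf Step 4.} (Conclusion)
By Lemma \ref{lem:lin} and \eqref{eq:Sexp},
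\[
\Psi(f)-\Psi(0)=\int_0^1S(\tau f)f\dd\tau=\sum_{n\ge2}\ \sum_{(j,K)\in\Gamma_n}a(j,K)f_K\,e^{-\ii jx},
\]
so \eqref{eq:f} is \eqref{eq:system}. The first bound in \eqref{eq:L2} follows from \eqref{eq:Sexp}, \eqref{eq:A1} and \eqref{eq:wiener}, since $a$ is bounded on $\Gamma_2$. For the second, the symmetry in $j,k$ gives
\[
(g_x,S(f)g)=\frac\ii2\sum_{n\ge2}(n-1)\sum_{(j,k,M)\in\Gamma_n}(j+k)\,a(j,k,M)\,g_jg_kf_M .
\]
As $|j+k|\le\jb M$, we conclude by \eqref{eq:A1}, Cauchy--Schwarz and \eqref{eq:wiener}.
\end{proof}

\section{The normal form correction of the energy}\label{sec:energy}

\begin{proposition}[Modified energy]\label{prop:energy}
Let $a$ be admissible with constant $A$. There are a functional $\cE:H^s\to\R$ and constants $\delta,C_*>0$, the latter two depending only on $s,\alpha,A$, such that:
\begin{enumerate}
\item[(i)] {\bf Equivalence:} if $\norm f_s\le\delta$, then $\frac12\norm f_s^2\le\cE(f)\le2\norm f_s^2$;
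\item[(ii)] {\bf Quartic estimate:} if $f(t)$ is a real trigonometric polynomial of bounded degree which solves \eqref{eq:system}, and $\norm{f(t)}_s\le\delta$, then $\big|\ddt\cE(f)\big|\le C_*\norm f_s^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof $C$ may also depend on $A$.

\smallskip
\noindent{\bf Step 1.} (Derivative of the norm)
Let $w(\xi):=|\xi|^{2s}$, $m(\xi):=\xi w(\xi)$ and $\mu(J):=\sum_p m(j_p)$. Since $m$ is odd, $\mu=0$ on $\Gamma_2$. By \eqref{eq:system} and the symmetry of $a$,
\begin{equation}\label{eq:dnorm}
\ddt\sum_jw(j)|f_j|^2=2\sum_jw(j)f_j\dot f_{-j}=\sum_{n\ge3}\frac{2\ii}n\sum_{J\in\Gamma_n}a(J)\mu(J)f_J .
\end{equation}
The mean $f_0$ is constant in time, so the left-hand side is $\ddt\norm f_s^2$. Let $J$ be ordered. On $[-|j_1|,|j_1|]$ the function $m$ has Lipschitz constant $(2s+1)|j_1|^{2s}$, and $|j_1+j_2|\le\sum_{p\ge3}|j_p|\le P$. Therefore
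\begin{equation}\label{eq:mu}
|\mu(J)|\le|m(j_1)-m(-j_2)|+\sum_{p\ge3}|m(j_p)|\le C|j_1|^{2s}P,
\qquad |a(J)\mu(J)|\le C^n|j_1|^{2s}P^2 .
\end{equation}

\noindent{\bf Step 2.} (The correction)
On $\Gamma_3$ let $\Omega(J):=\omega_{j_1}+\omega_{j_2}+\omega_{j_3}$, and define
\[
b(J):=\begin{cases}\dfrac{2\,a(J)\mu(J)}{3\,\Omega(J)}&\text{if }j_1j_2j_3\ne0,\\[2mm] 0&\text{otherwise,}\end{cases}
\qquad\qquad
\cE(f):=\norm f_s^2+\Re\sum_{J\in\Gamma_3}b(J)f_J .
\]
If an entry of $J\in\Gamma_3$ vanishes, then $\mu(J)=0$. Hence $b\,\Omega=\frac23a\mu$ on all of $\Gamma_3$. The function $b$ is symmetric, and \eqref{eq:nonres} and \eqref{eq:mu} give
\begin{equation}\label{eq:B1}
|b(j,k,l)|\le C\max(|j|,|k|,|l|)^{2s}\jb l^2 .
\end{equation}
By Lemma \ref{lem:sum} the correction is at most $C\norm f_s^3$ in modulus, which proves (i).

We also need the slow variation of $\beta_l(j):=b(j,-j-l,l)$, namely
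\begin{equation}\label{eq:B2}
|\beta_l(j+1)-\beta_l(j)|\le C|j|^{2s-1}\jb l^3\qquad\text{if }|j|\ge2\jb l .
\end{equation}
To prove it we may assume $l\ne0$. All real numbers within distance $\jb l$ of $j$ have modulus between $|j|/2$ and $3|j|/2$; in particular they are nonzero. The three factors of $b$ obey the following bounds at the points $(j,-j-l,l)$ and $(j+1,-j-l-1,l)$:
\[
\begin{array}{l|ccc}
 & a & \mu & 1/\Omega\\ \hline
\text{size} & C\jb l & C|j|^{2s}\jb l & C\\
\text{difference} & C\jb l/|j| & C|j|^{2s-1}\jb l & C\jb l/|j|
\end{array}
\]
The sizes come from \eqref{eq:A1}, \eqref{eq:mu} and \eqref{eq:nonres}. The difference of $a$ is estimated by \eqref{eq:A2} with a unit shift. The difference of $\mu$ equals $-\int_0^1\int_0^lm''(j+\xi+\xi')\dd\xi'\dd\xi$. The difference of $\Omega$ equals $(\omega_{j+1}-\omega_j)-(\omega_{j+l+1}-\omega_{j+l})$, which up to sign is a sum of $|l|$ terms $\gamma_k$ with $|k-j|\le|l|$; Lemma \ref{lem:freq} then gives the last entry. Changing one factor at a time yields \eqref{eq:B2}.

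\smallskip
\noindent{\bf Step 3.} (Cancellation of the cubic terms)
For $J\in\Gamma_n$, $n\ge3$, and $p<q$, let $J^{pq}$ be $J$ with the entries $j_p,j_q$ deleted. Put
\[
c_{pq}(J):=b(j_p,j_q,-j_p-j_q)\,(j_p+j_q)\,a(j_p+j_q,J^{pq}),\qquad c(J):=\sum_{p<q}c_{pq}(J).
\]
The function $c$ is symmetric, and by \eqref{eq:system}
\[
\ddt\sum_{J\in\Gamma_3}b(J)f_J=3\ii\sum_{n\ge3}\sum_{J\in\Gamma_n}c_{12}(J)f_J=\sum_{n\ge3}\frac{6\ii}{n(n-1)}\sum_{J\in\Gamma_n}c(J)f_J .
\]
On $\Gamma_3$ we have $c=-b\sum_p(\omega_{j_p}-\lambda_1j_p)=-b\,\Omega=-\frac23a\mu$. So the term $n=3$ cancels the corresponding term of \eqref{eq:dnorm}, and
\[
\ddt\cE(f)=\Re\sum_{n\ge4}\sum_{J\in\Gamma_n}\Big(\frac{2\ii}n\,a(J)\mu(J)+\frac{6\ii}{n(n-1)}\,c(J)\Big)f_J .
\]
We claim that
\begin{equation}\label{eq:claim}
|c(J)|\le C^n|j_1|^{2s}P^4\qquad\text{for ordered }J\in\Gamma_n,\ n\ge4 .
\end{equation}
Together with \eqref{eq:mu} and Lemma \ref{lem:sum}, this gives $|\ddt\cE(f)|\le\sum_{n\ge4}(C\norm f_s)^n$, and (ii) follows for $\delta$ small.

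\smallskip
\noindent{\bf Step 4.} (Proof of \eqref{eq:claim})
At most two arguments of $a(j_p+j_q,J^{pq})$ involve $j_1$ or $j_2$. By symmetry we may put them in the first two places. Then \eqref{eq:A1} and $\jb{j_p+j_q}\le\jb{j_p}\jb{j_q}$ bound this factor by $C^nP$. With \eqref{eq:B1} we get
\[
|c_{pq}(J)|\le C^n|j_1|^{2s}\jb{j_p+j_q}^3P .
\]
This suffices whenever $\jb{j_p+j_q}\le9P$. That covers the pair $(1,2)$, the pairs with $p\ge3$, and all pairs if $|j_1|\le4P$. There are fewer than $n^2$ pairs, so it only remains to bound $c_{1q}+c_{2q}$ for $q\ge3$ when $|j_1|>4P$.

Write $j:=j_1$, $k:=j_2$, $l:=j_q$, and let $M$ be the tuple of the other entries, so that $P=\jb l\jb M$. Put $j':=-k-l=j+\Sigma M$. The symmetry of $a$ and $b$ gives
\begin{equation}\label{eq:pair}
c_{1q}+c_{2q}=\beta_l(j)\cdot(j+l)\cdot a(j+l,k,M)\ -\ \beta_l(j')\cdot j'\cdot a(j,k+l,M).
\end{equation}
The integer $k$ and all integers between $j$ and $j'$ have modulus in $[\frac34|j|,\frac54|j|]$, and $\frac34|j|\ge2\jb l$. In each product in \eqref{eq:pair} the three factors are bounded by
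\[
C|j|^{2s}P^2,\qquad 2|j|,\qquad C^nP .
\]
By \eqref{eq:B2}, summed over $|\Sigma M|$ unit steps, and by \eqref{eq:A2}, corresponding factors differ by at most
\[
C|j|^{2s-1}\jb l^3|\Sigma M|\le C|j|^{2s-1}P^3,\qquad |l-\Sigma M|\le P,\qquad C^nP/|j| .
\]
Changing one factor at a time, we obtain $|c_{1q}+c_{2q}|\le C^n|j|^{2s}P^4$. This proves \eqref{eq:claim}.
\end{proof}

\subsection{Uniform bounds and proof of Theorem \ref{thm:main}}

Let $a$ be the symbol of Proposition \ref{prop:exp}. By Lemma \ref{lem:trunc}, Proposition \ref{prop:energy} applies to all the truncations $a^N$ with the same $\delta$ and $C_*$. We decrease $\delta$ so that real functions with $\norm f_s\le\delta$ are small, and take $\varepsilon_0\le\delta/5$ small. Then $f^{\rm in}:=h^{\rm in}+(h^{\rm in})^2/2$ satisfies $\norm{f^{\rm in}}_s\le2\varepsilon$.

\smallskip
\noindent{\bf Uniform bounds.}
Let $\Pi_N$ be the Fourier multiplier with symbol $\chi_N$, and let $R(f):=\Psi(f)-\Psi(0)-S(0)f$. By Lemma \ref{lem:lin} and \eqref{eq:L2}, the map $R$ is Lipschitz for the $L^2$ norm on the ball $\norm f_s\le\delta$, and $R(0)=0$. The system associated with $a^N$ is
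\begin{equation}\label{eq:approx}
f_t+\partial_x\big[S(0)f+\Pi_NR(\Pi_Nf)\big]=0 .
\end{equation}
It is a Lipschitz ordinary differential equation on the real trigonometric polynomials of degree at most $N$ in that ball. Let $f^N$ be its solution with $f^N(0)=\Pi_Nf^{\rm in}$, and let $T:=(2\cdot5^4\,C_*\,\varepsilon^2)^{-1}$. As long as $|t|\le T$ and $\norm{f^N}_s\le5\varepsilon$, Proposition \ref{prop:energy} gives
\[
\norm{f^N(t)}_s^2\le2\,\cE(f^N(t))\le4(2\varepsilon)^2+2C_*T(5\varepsilon)^4=17\varepsilon^2<(5\varepsilon)^2 .
\]
By continuity, $f^N$ exists on $[-T,T]$ and satisfies $\norm{f^N(t)}_s\le5\varepsilon$ there.

\smallskip
\noindent{\bf Existence.}
By \eqref{eq:approx}, $\partial_tf^N$ is bounded in $H^{-1}$, uniformly in $N$ and $t$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C([-T,T];H^{s'})$ for every $s'<s$. The limit $f$ is weakly continuous in $H^s$, and $\norm{f(t)}_s\le5\varepsilon$. The Lipschitz property of $R$ lets us pass to the limit in the time-integrated form of \eqref{eq:approx}, so that
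\[
f(t)=f^{\rm in}-\int_0^t\partial_x\Psi(f(t'))\dd t' .
\]
Both $f$ and $f_x$ are continuous in $(t,x)$. By dominated convergence, so is the right-hand side of \eqref{eq:h}, which equals $\partial_x\Psi(f)$. Hence $f$ is a $C^1$ solution of \eqref{eq:f}.

\smallskip
\noindent{\bf Continuity in $H^s$.}
Take the bounded weight $w(\xi)=\min(|\xi|,L)^{2s}$, $L\ge1$. With this weight \eqref{eq:dnorm} holds for $f$, because $f\in C^1([-T,T];L^2)$ and the sums converge absolutely by \eqref{eq:A1} and \eqref{eq:wiener}. The proof of \eqref{eq:mu} is unchanged, and its constants do not depend on $L$. By Lemma \ref{lem:sum}, the functions $t\mapsto\sum_jw(j)|f_j(t)|^2$ are Lipschitz uniformly in $L$. Letting $L\to\infty$, we find that $\norm{f(t)}_s$ is continuous. Together with weak continuity, this gives $f\in C([-T,T];H^s)$. Thus $h:=\sqrt{1+2f}-1$ is a classical solution of \eqref{eq:h} in $C([-T,T];H^s)$, with $h(0)=h^{\rm in}$ and $\norm{h(t)}_s\le10\varepsilon$.

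\smallskip
\noindent{\bf Uniqueness.}
Let $\tilde h\in C([-T,T];H^s)$ be another classical solution with the same datum. The set of times at which $\tilde h=h$ is closed and contains $0$. Near such a time $\tilde h$ and $\tilde f:=\tilde h+\tilde h^2/2$ are small. There, by Lemma \ref{lem:lin} and \eqref{eq:L2}, the difference $g:=\tilde f-f$ satisfies
\[
\Big|\ddt\norm g_0^2\Big|=2\,\big|(g_x,\Psi(f+g)-\Psi(f))\big|=2\,\Big|\int_0^1(g_x,S(f+\tau g)g)\dd\tau\Big|\le C\norm g_0^2 .
\]
By Gronwall's lemma the set is also open, so it is all of $[-T,T]$. Theorem \ref{thm:main} is proved.\hfill$\Box$

\end{document}
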